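# Optimal poles and optimal domains in the doubling theorem for parabolic equations

Claude

*Autonomous unpublished manuscript*

## Abstract

Safonov and Yuan proved that $L$-caloric measure in the whole space and in Lipschitz cylinders is doubling when the pole lies in a paraboloid $|x|\le K\sqrt t$. We find the optimal set of poles. At unit scale it is $|x|\le Kt^\beta$, where $\beta=\kappa-\sqrt{\kappa^2-\kappa}>1/2$ and $\kappa$ is the ellipticity ratio. The exponent is the same in the divergence and nondivergence cases. We also determine all cylinders in which their theorem holds: the base must be a uniform domain with thick complement. For time-varying domains with thick complement, we characterize doubling in terms of Harnack chains.

## 1. Introduction

The doubling condition for harmonic and caloric measures is what makes real-variable methods available on the boundary of a domain. For parabolic equations it cannot hold uniformly for all positions of the pole, as the Gaussian kernel shows, and it cannot hold in all domains. In this paper we determine the admissible poles and the admissible cylinders.

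We consider operators of either of the forms

$$\text{(D)}\quad Lu=\sum_{i,j}D_i(a_{ij}D_ju)-D_tu,\qquad\qquad \text{(ND)}\quad Lu=\sum_{i,j}a_{ij}D_{ij}u-D_tu,$$

where the matrix $a=a(x,t)$ satisfies

$$a\eta\cdot\eta\ge\lambda|\eta|^2,\qquad a\eta\cdot\eta\ge\Lambda^{-1}|a\eta|^2\qquad(\eta\in\mathbb R^n).\tag{1.1}$$

For symmetric matrices this means $\lambda I\le a\le\Lambda I$. Every bounded, uniformly elliptic matrix satisfies (1.1) with some $0<\lambda\le\Lambda$. The coefficients are smooth on $\mathbb R^{n+1}$, but no constant will depend on their smoothness.

For an open set $Q\subset\mathbb R^{n+1}$, let $\omega^X$ be the $L$-caloric measure with pole $X=(x,t)\in Q$. For $Y=(y,s)$ put $C_r(Y)=B_r(y)\times(s-r^2,s+r^2)$ and $\triangle_r=\triangle_r(Y)=\partial Q\cap C_r(Y)$. Safonov and Yuan [SY] proved that

$$\omega^X(\triangle_{2r})\le N\omega^X(\triangle_r)\tag{1.2}$$

for $Y\in\partial Q$ and

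$$|x-y|\le K\sqrt{t-s},\qquad 4r\le\sqrt{t-s},\tag{1.3}$$

with $N$ depending on $K$. Here $Q=\Omega\times(0,\infty)$, and $\Omega$ is $\mathbb R^n$ or a Lipschitz domain. In the latter case $\sqrt{t-s}$ is at most a fixed multiple of the Lipschitz scale $r_0$.

Our first two theorems concern the poles. Set

$$\kappa=\Lambda/\lambda,\qquad \beta=\kappa-\sqrt{\kappa^2-\kappa}\in(1/2,1].$$

**THEOREM 1.1.** *Let $Q=\Omega\times(0,\infty)$, where $\Omega$ is $\mathbb R^n$ or a Lipschitz domain with constants $m,r_0,M$ (see Assumptions in Section 2). Then for all $Y\in\partial Q$, $X\in Q$ and $r>0$ with $4r\le\sqrt{t-s}\le Mr_0$,*

$$\omega^X(\triangle_{2r})\le N\exp\left(N\,\frac{|x-y|^2}{t-s}\Big(\frac{r^2}{t-s}\Big)^{2\beta-1}\right)\omega^X(\triangle_r),\tag{1.4}$$

*where $N=N(n,\lambda,\Lambda,m,M)$. In particular, (1.2) holds with the constant $Ne^{NK^2}$ whenever $|x-y|/r\le K\big((t-s)/r^2\big)^\beta$.*

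**THEOREM 1.2.** *Let $Q=\mathbb R^n\times(0,\infty)$ and $Y=0$. Fix $0<\lambda\le\Lambda$ and one of the forms* (D), (ND). *For every $N_0$ there are a constant $K$ and an operator of this form satisfying (1.1) such that, for each $t\ge1$,*

$$\omega^{(x,t)}(\triangle_2)\ge N_0\,\omega^{(x,t)}(\triangle_1)\quad\text{for some } x \text{ with } |x|\le Kt^\beta .$$

*Remark* 1.1. Thus in the whole space, (1.2) with $r=1$ holds in a region $\{|x|\le\Phi(t),\ t\ge16\}$, uniformly over the class (1.1), if and only if $\Phi(t)/t^\beta$ is bounded. The estimate (1.4) also improves [SY] inside the paraboloid (1.3): the doubling constant is independent of $K$ as soon as $r\le K^{-2/(2\beta-1)}\sqrt{t-s}$.

We turn to the domains. Let $d(X)$ be the parabolic distance from $X$ to $\partial Q$. We call $Q$ *thick* for $L$, up to the scale $R_0\in(0,\infty]$ and with constant $A\ge2$, if

$$\omega^X\big(C_{Ad(X)}(X)\big)\ge1/A\qquad\text{for all }X\in Q\text{ with }d(X)<R_0.\tag{1.5}$$

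If no scale is mentioned, $R_0=\infty$. This is the usual Bourgain-type estimate; see [MP], [HHK] for its derivation from time-backward capacity conditions. A *$K$-pair* consists of points $X\in Q$, $Y\in\partial Q$ with $0<R:=\sqrt{t-s}<R_0$ and $|x-y|\le KR$. Harnack chains, which run backward in time, are defined in Section 2.

**THEOREM 1.3.** *Let an open set $Q\subset\mathbb R^{n+1}$ be thick for $L$ up to the scale $R_0$. The following are equivalent.*

(i) *There is a constant $M$, and for each $K\ge1$ a constant $M_K$, such that for every $K$-pair and $0<r\le\min(d(X),R)$, some Harnack chain of length at most $M_K+M\ln(R/r)$ leads from $X$ to a point of $C_r(Y)$.*

(ii) *There is $\gamma>0$, and for each $K\ge1$ a constant $N_K$, such that for every $K$-pair and $0<r\le r'$,*

$$\omega^X(\triangle_{r'})\le N_K(r'/r)^\gamma\,\omega^X(\triangle_r),\qquad\text{provided that } r'\le R/2\ \text{ or }\ r\le d(X).$$

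*The constants in each statement depend only on those in the other and on $n,\lambda,\Lambda,A$. If* (i) *holds with $M_K=MK^2$, then (1.4) holds for $4r\le\sqrt{t-s}<R_0$, with some exponent $\beta'>1/2$ in place of $\beta$.*

The alternative $r\le d(X)$ in (ii) is a nondegeneracy requirement, modeled on Azzam's definition of doubling [Az]. For cylinders, neither this requirement nor thickness has to be assumed. We say that $L$ has the *doubling property* in $\Omega\times(0,\infty)$ if for every $K$ there is $N$ such that (1.2) holds under (1.3) and $\sqrt{t-s}\le K\operatorname{diam}\Omega$.

**THEOREM 1.4.** *Let $\Omega\ne\mathbb R^n$ be an arbitrary domain, and $Q=\Omega\times(0,\infty)$.*

(a) *An operator of the form* (D) *has the doubling property in $Q$ if and only if $\Omega$ is uniform and satisfies the capacity density condition.*

(b) *Let $\mathcal F$ be a nonempty family of operators of the form* (ND) *satisfying (1.1), invariant under translations in $t$. Its members have the doubling property in $Q$ with common constants if and only if $\Omega$ is uniform and $Q$ is thick for all $L\in\mathcal F$ with a common constant.*

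In (b), $\mathcal F$ may be the whole class (1.1) or a single time-independent operator. We do not reduce thickness to a purely geometric condition in the nondivergence case.

Doubling was proved in [FGS] for time-independent divergence operators in Lipschitz cylinders. Besides [SY], it is known for divergence operators in Lip$(1,1/2)$ domains [Ny], and for the heat equation in Reifenberg flat domains [HLN] and in domains with thin Lipschitz complement [PS]. The method of [SY] was extended to NTA cylinders in [FGGMN]. These results give sufficient conditions on the domain, with constants depending on a paraboloid or a similar region containing the pole. The elliptic models for Theorems 1.3 and 1.4 are due to Aikawa and Hirata [AH] and Azzam [Az], who assume the capacity density condition and characterize doubling by semi-uniformity. In Theorem 1.4 the initial boundary forces both that condition and full uniformity.

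The exponent $\beta$ solves $\beta^2=\kappa(2\beta-1)$. This says that the curve $x=t^\beta$ has $\kappa$ times the energy of its chords from the origin, a relation familiar from the theory of quasiminimizers; see [Bj]. The mechanism behind Theorem 1.2 is related to the failure of Lipschitz estimates for time-dependent Hamilton–Jacobi equations [CC].

Section 2 collects known facts. Theorems 1.1 and 1.2 are proved in Section 3, and Theorems 1.3 and 1.4 in Section 4. The letters $N$, $c$, $\gamma$ denote positive constants which depend only on the data and may change from line to line.

## 2. Notation and known results

The parabolic distance is $|X-Y|=\max(|x-y|,|t-s|^{1/2})$. For $\Omega\subset\mathbb R^n$ we write $\delta(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$.

A *step* in $Q$ leads from $X=(x,t)$ to $Z=(z,t-h^2)$, where $|z-x|\le h$ and $0<2h\le d(X)$. A *Harnack chain of length $k$* is a succession of $k$ steps.

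**THEOREM 2.1** (Harnack inequality; [Mo], [KS]). *If $u\ge0$ solves $Lu=0$ in $Q$ and a Harnack chain of length $k$ leads from $X$ to $Z$, then $u(Z)\le N^ku(X)$, with $N=N(n,\lambda,\Lambda)$.*

Suppose that a curve $(\Gamma(\tau),\tau)$ in $Q$, of duration $\theta$, satisfies $|\Gamma'|\le V$ and $d\ge2h$. Dividing it into parts of equal duration gives a chain of length at most

$$1+\theta(V^2+h^{-2}).\tag{2.1}$$

A *nontangential arc* is a curve $(\Gamma(\sigma),t_0\pm\sigma^2)$ on which $|\Gamma'|\le1$ and $d\ge c\sigma$. By (2.1) on dyadic intervals, its part $\sigma_1\le\sigma\le\sigma_2$ gives a chain of length at most $N\ln(2\sigma_2/\sigma_1)$.

Let $\Xi_\tau=(\xi_\tau,t-\tau)$, $\tau\ge0$, be the diffusion generated by $L$ and started at $X$, with law $\mathbf P^X$. Let $\zeta$ be its exit time from $Q$; we say that the path *dies* at $\zeta$. Then $\omega^X(F)=\mathbf P^X(\zeta<\infty,\ \Xi_\zeta\in F)$. We put

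$$T_{t,t'}f(x)=\mathbf E^{(x,t)}\big[f(\xi_{t-t'});\ \zeta>t-t'\big]\qquad(t'<t).$$

Nonnegative solutions are supermartingales along the killed path. We use two standard estimates. The first is

$$\mathbf P^X\Big(\sup_{\tau\le\theta}|\xi_\tau-x|\ge h\Big)\le Ne^{-h^2/(N\theta)},\qquad \mathbf E^Xe^{p|\xi_\theta-x|}\le Ne^{Np^2\theta}.\tag{2.2}$$

It follows from the exponential martingale inequality in case (ND), and from Aronson's upper bound [Ar] and the strong Markov property in case (D). The second follows from the Harnack inequality, as in [SY, Lemma 4.1]: if $|x-y|\le Kh$ and $h^2/K\le\theta\le Kh^2$, then

$$\mathbf P^X\big(\operatorname{dist}(\xi_\tau,[x,y])<h\text{ for all }\tau\le\theta,\ \ \xi_\theta\in B_h(y)\big)\ge c(K).\tag{2.3}$$

By (2.2), after enlarging $A$ we may and shall use (1.5) in the form

$$\mathbf P^X\big(\text{the path dies before leaving }C_{Ad(X)}(X)\big)\ge1/A.\tag{2.4}$$

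For the same reason, (2.4) follows from any bound $\mathbf P^X(\zeta\le Nd(X)^2)\ge c$.

*Assumptions.* A domain $\Omega$ is *Lipschitz with constants $m,r_0,M$* if the following two conditions hold. For each $y\in\partial\Omega$, it coincides in $B_{r_0}(y)$ with the region above an $m$-Lipschitz graph, in suitable orthonormal coordinates. Any $x,z\in\overline\Omega$ are joined in $\overline\Omega$ by a curve of length at most $M|x-z|$, where $M\ge1$.

The second condition holds with some $M$ for every bounded Lipschitz domain. It also holds for domains above a Lipschitz graph and for $\mathbb R^n$, where we take $r_0=\infty$. By (2.3) and the existence of exterior balls, $\Omega\times(0,\infty)$ is thick up to the scale $2Mr_0$, with $A=A(n,\lambda,\Lambda,m,M)$.

A domain $\Omega$ is *uniform* if any $x,y\in\Omega$ are joined by a curve of length at most $N|x-y|$ on which $N\delta(z)$ is at least the arc length from $z$ to the nearer endpoint.

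**THEOREM 2.2** ([GO]). *A domain $\Omega\neq\mathbb R^n$ is uniform if and only if there is $N$ such that any $x,y\in\Omega$ are joined by a curve with*

$$\int\frac{|dz|}{\delta(z)}\le N\ln\Big(2+\frac{|x-y|}{\min(\delta(x),\delta(y))}\Big).$$

The *capacity density condition* means that $\operatorname{cap}(\overline B_h(y)\setminus\Omega,B_{2h}(y))\ge ch^{n-2}$ for all $y\in\partial\Omega$ and $h>0$.

## 3. The Lipschitz case

### 3.1. Auxiliary results

The first two lemmas hold in general open sets. The first is a version of the box argument of Bass and Burdzy [BB] and Aikawa [Ai].

**LEMMA 3.1.** *Let $Q$ be thick up to the scale $h$, let $X\in Q$, and let $v\ge0$ be a solution in $Q$. Suppose that $v\ge\min(1,d/h)^\gamma$ at all points of $Q\cap\overline{C_h(X)}$ with time at most $t$. Then $\mathbf P^X(\zeta>h^2)\le N(A,\gamma)\,v(X)$.*

*Proof.* For $j\ge0$ let $\tau_j$ be the exit time from $C_{2^{-j}h}(X)$. Let $H_j$ be the event that $d(\Xi_\tau)\ge4^{-j}h$ for some $\tau\le\tau_j$, $\tau<\zeta$. Optional stopping gives $\mathbf P^X(H_j)\le4^{j\gamma}v(X)$. Since $d(X)>0$, the event $H_j$ is certain for large $j$.

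On $(H_j\setminus H_{j-1})\cap\{\zeta>h^2\}$, the path travels a distance at least $2^{-j}h$ between $\tau_j$ and $\tau_{j-1}$, alive and inside $\{d<4^{1-j}h\}$. Apply (2.4) at successive exits from cylinders of radius $4^{1-j}Ah$. Given the path up to $\tau_j$, such a passage has probability at most $Ne^{-c2^j}$. Hence

$$\mathbf P^X(\zeta>h^2)\le v(X)\Big(1+N\sum_{j\ge1}4^{j\gamma}e^{-c2^j}\Big).\qquad\square$$

The next lemma develops the idea in [SY] of subtracting a multiple of one solution from another and letting the remainder decay. Here the multiple is increased at every stage.

**LEMMA 3.2.** *Let $t_0<\dots<t_k$ and $T_i=T_{t_i,t_{i-1}}$. Let $u_i,v_i\ge0$ be bounded functions on the slice of $Q$ at time $t_i$, with $u_i=T_iu_{i-1}$ and $v_i\ge T_iv_{i-1}$. Suppose that $v_i\ge m_iT_i1$ on a set $G_i$, where $m_i>0$, for $1\le i\le k$. Put $f_0=u_0$ and $f_i=\mathbf 1_{G_i^c}T_if_{i-1}$. Then*

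$$u_k\le v_k\sum_{i=1}^k\frac{\sup f_{i-1}}{m_i}\qquad\text{on }G_k.$$

*Proof.* We have $T_if_{i-1}\le f_i+m_i^{-1}(\sup f_{i-1})v_i$. By induction, $u_i\le f_i+v_i\sum_{j\le i}m_j^{-1}\sup f_{j-1}$. Finally, $f_k=0$ on $G_k$. $\square$

For the rest of this subsection $\Omega$ is as in Theorem 1.1. We translate and rescale so that $Y=0$ and $r=1$. Then $Mr_0\ge4$, and the bottom of $Q$ lies at a nonpositive time. Put

$$u(X)=\omega^X(\triangle_2),\qquad v(X)=\omega^X(\triangle_1),$$

and let $\rho(x)$ be the length of a shortest curve from $0$ to $x$ in $\overline\Omega$. The function $\rho$ is $M$-Lipschitz on $\overline\Omega$, and $|\nabla\rho|\le1$ a.e. in $\Omega$.

We need a smooth vector field $\nu$ such that $|\nu|\le1$, $|D^k\nu|\le Nr_0^{-k}$ for $k=1,2$, and

$$\delta(F_h(x))\ge h/N_1\quad\text{for }x\in\overline\Omega,\ 0<h\le Mr_0,\qquad\text{where }F_h(x)=x+h\nu(x).\tag{3.1}$$

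If $r_0=\infty$, a constant field will do. Otherwise take a maximal $r_0/16$-separated set $\{y_j\}\subset\partial\Omega$, with vertical directions $e_j$. Take standard cutoff functions $\chi_j\ge0$ supported in $B_{r_0/4}(y_j)$, whose sum is at most $1$ and equals $1$ within distance $r_0/16$ of $\partial\Omega$. Put $\nu=(32M)^{-1}\sum\chi_je_j$. If $\delta(x)>r_0/16$, then (3.1) is clear. If not, perform the translations by $h(32M)^{-1}\chi_j(x)e_j$ one after another. By the cone property, each increases $\delta$ by at least $c(m)$ times its length, which gives (3.1).

The following two lemmas are Gaussian bounds with exact leading constants. In the divergence case they use the logarithmic method of Nash and Moser (compare [NS]) and the method of Davies [Da].

**LEMMA 3.3.** *For $x\in\Omega$, $1\le\sqrt t\le Mr_0$ and $0<\varepsilon\le1/4$,*

$$v(x,t)\ge\min\Big(1,\frac{d(x,t)}{\sqrt t}\Big)^\gamma t^{-\gamma}\exp\Big(-(1+N\varepsilon)\frac{\rho(x)^2}{4\lambda t}-N\varepsilon^{-5}\Big).\tag{3.2}$$

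*Proof.* Put $h=\varepsilon\sqrt t$ and $h_1=h/(4N_1)$. The map $F_h$ is $(1+N\varepsilon)$-Lipschitz. Apply it to a shortest curve from $0$ to $x$, and parametrize the image with constant speed on $I=[2h^2,t-2h^2]$. The speed is at most $V=(1+N\varepsilon)\rho(x)/t$. Extend the curve by constants and, if $V>0$, mollify it at the time scale $h_1/V$. This moves it by at most $h_1$ and gives a curve $\Gamma$ with

$$|\Gamma'|\le V,\qquad|\Gamma''|\le NV^2/h.$$

Consider the tube $\{(\Gamma(\tau)+z,\tau):|z|\le\ell,\ \tau\in I\}$, where $\ell=\varepsilon h_1$. On it $\delta\ge2h_1$. Let $v_-$ be the minimum of $v$ on its bottom and $v_+$ the maximum of $v$ on its top.

By thickness, $v\ge1/A$ at the point $\sigma=\min(h,(A+1)^{-1})$ of the nontangential arc $(F_\sigma(0),\sigma^2)$. Following the arc to $\sigma=h$, and then using (2.1), we get $v_-\ge ct^{-\gamma}$. In particular, $v>0$ in the tube. Similarly, the arc $(F_\sigma(x),t-\sigma^2)$, whose part $\sigma\le\frac12\min(h,d(x,t))$ is a single step, gives

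$$v(x,t)\ge c\min(1,d(x,t)/\sqrt t)^\gamma\, v_+.$$

It remains to prove that

$$\ln(v_+/v_-)\ge-(1+N\varepsilon)\frac{V^2t}{4\lambda}-N\varepsilon^{-5}.\tag{3.3}$$

*Case* (D). Take $0\le\varphi\in C_0^\infty(B_\ell)$ with $\|\varphi\|_2=1$ and $\|\nabla\varphi\|_2\le N/\ell$. The function $w=\ln v$ satisfies $D_tw=\operatorname{div}(a\nabla w)+a\nabla w\cdot\nabla w$. Therefore

$$\frac d{d\tau}\int\varphi^2(z)\,w(\Gamma(\tau)+z,\tau)\,dz\ge\int\Big(\lambda\varphi^2|\nabla w|^2-\varphi|\nabla w|\big(V\varphi+2\Lambda|\nabla\varphi|\big)\Big)\ge-\frac{(V+N/\ell)^2}{4\lambda}.$$

Since $t/\ell^2\le N\varepsilon^{-4}$, integration over $I$ gives (3.3).

*Case* (ND). Put $p=\Gamma'/(2\lambda)$ and $\psi=1-|z|^2/\ell^2$, and define in the tube

$$W(\Gamma(\tau)+z,\tau)=-p(\tau)\cdot z+2\kappa\ln\psi-\mu(\tau-2h^2).$$

Then $D_tW=-p'\cdot z-\mu-2\lambda p\cdot\nabla W$. Hence

$$\begin{aligned}e^{-W}Le^W&\ge\sum a_{ij}D_{ij}W+\lambda|\nabla W+p|^2-\lambda|p|^2+p'\cdot z+\mu\\&\ge\frac{2\kappa\Lambda}{\ell^2}\Big(\frac{4(1-\psi)}{\psi^2}-\frac{2n}\psi\Big)-\frac{V^2}{4\lambda}-N\varepsilon V^2+\mu.\end{aligned}$$

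This is nonnegative for $\mu=V^2/(4\lambda)+N\varepsilon V^2+N\ell^{-2}$. The subsolution $e^W$ vanishes on the lateral boundary of the tube, so the comparison principle gives $\ln(v_+/v_-)\ge-\mu t-V\ell/(2\lambda)$. Since $V\ell\le\varepsilon(V^2t+1)$, we again obtain (3.3). $\square$

**LEMMA 3.4.** *For $p\ge0$, $t\ge0$ and $0<h\le Mr_0$,*

$$T_{t+h^2,t}\,e^{-p\rho}\le\exp\Big(-p\rho+\Lambda p^2h^2+N\big(1+ph+p^2h^3/r_0\big)\Big).\tag{3.4}$$

*Proof. Case* (ND). Mollify $\rho$ at the scale $h/(2N_1)$ and compose with $F_h$. By (3.1) this gives a smooth function $\rho_h$ on $\Omega$ with

$$|\rho_h-\rho|\le Nh,\qquad|\nabla\rho_h|\le1+Nh/r_0,\qquad|D^2\rho_h|\le N/h.$$

The function $\exp(-p\rho_h+\mu(\tau-t))$ is a supersolution for $\mu=\Lambda p^2(1+Nh/r_0)^2+Np/h$, and (3.4) follows.

*Case* (D). By exhaustion, it suffices to estimate the solution $w$ in a smooth bounded subdomain of $\Omega$, with zero lateral data and initial data $e^{-p\rho}$. Fix $x$ and put $\psi=p\rho-|\cdot-x|/h$. By the second inequality in (1.1),

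$$\frac12\frac d{d\tau}\int e^{2\psi}w^2=-\int e^{2\psi}\big(a\nabla w\cdot\nabla w+2w\,a\nabla w\cdot\nabla\psi\big)\le\Lambda(p+1/h)^2\int e^{2\psi}w^2.$$

Thus $\|e^\psi w(\cdot,\tau)\|_2\le Nh^{n/2}e^{\Lambda(ph+1)^2}$ for $t\le\tau\le t+h^2$. On $\Omega\cap B_h(x)$ we have $\psi\ge p\rho(x)-Mph-1$. Extended by zero, $w$ is a subsolution, so by Moser's local estimate $w(x,t+h^2)$ is at most $N$ times its quadratic mean over $B_h(x)\times(t,t+h^2)$. This gives (3.4). $\square$

Finally, we record the identity which produces the exponent. Let $\alpha=2\beta-1$ and $\beta_+=\kappa+\sqrt{\kappa^2-\kappa}$. For a function $g$ with energy $E(t)=\int_0^tg'^2$,

$$\frac d{dt}\Big(E-\frac{\kappa g^2}t\Big)=\Big(g'-\frac{\beta g}t\Big)\Big(g'-\frac{\beta_+g}t\Big).\tag{3.5}$$

### 3.2. Proof of Theorem 1.1

Fix $b\ge1$ and $t_*$ with $4\le\sqrt{t_*}\le Mr_0$. It suffices to prove that

$$u(x,t_*)\le e^{Nb^2}v(x,t_*)\qquad\text{if }\rho(x)\le bt_*^\beta,\tag{3.6}$$

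because we may then take $b=\max(1,M|x|t_*^{-\beta})$. All constants below are independent of $b$ and $t_*$.

*Step 1. The curve and the partition.* Put $\sigma=\alpha/24$ and

$$g(t)=b\,(t^\beta+t^{\beta-\sigma}).$$

This function is increasing and concave. The first factor in (3.5) equals $-\sigma bt^{\beta-\sigma-1}$, and the second is no larger. Integrating from $0$, we get

$$E(t)-\frac{\kappa g(t)^2}t\ge cb^2t^{11\alpha/12}.\tag{3.7}$$

This margin will absorb all the error terms.

Choose $4=t_0<\dots<t_k=t_*$ so that the numbers $t_i^{\alpha/3}$ form an arithmetic progression with difference between $c$ and $1$. Then $\theta_i=t_i-t_{i-1}$ is comparable to $t_i^{1-\alpha/3}$, and

$$t_i\le Nt_{i-1},\qquad i\le Nt_i^{\alpha/3}.$$

We apply Lemma 3.2 to the restrictions of $u$ and $v$ to the times $t_i$, with $g_i=g(t_i)$ and $G_i=\{\rho\le g_i\}$.

*Step 2. The constants $m_i$.* Let $x\in G_i$, and let $(z,\tau)\in Q$ satisfy $|z-x|\le\sqrt{\theta_i}$ and $t_{i-1}\le\tau\le t_i$. Since $g_i\ge\sqrt{t_i}$,

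$$\frac{\rho(z)^2}\tau\le\big(1+Nt_i^{-\alpha/6}\big)\frac{g_i^2}{t_i},\qquad\frac{g_i^2}{t_i}\le4b^2t_i^\alpha.$$

Use (3.2) at these points with $\varepsilon=t_i^{-\alpha/6}/4$, and then Lemma 3.1 with $h=\sqrt{\theta_i}$. We find that $v_i\ge m_iT_i1$ on $G_i$, where

$$\ln\frac1{m_i}=\frac{g_i^2}{4\lambda t_i}+Nb^2t_i^{5\alpha/6}.\tag{3.8}$$

*Step 3. The remainders $f_i$.* Put $p_i=(g_i-g_{i-1})/(2\Lambda\theta_i)$. These numbers decrease by concavity, and $p_i^2\theta_i\le Nb^2t_i^{2\alpha/3}$. Also $\sqrt{\theta_i}/r_0\le Nt_i^{-\alpha/6}$. So for $p=p_i$ and $h^2=\theta_i$, the error term in (3.4) is at most $N_2b^2t_i^{\alpha/2}$. Define

$$S_0=-N_3b^2,\qquad S_i=S_{i-1}+\frac{(g_i-g_{i-1})^2}{4\Lambda\theta_i}-N_2b^2t_i^{\alpha/2}.$$

We claim that, for a suitable $N_3$ and all $0\le i<k$,

$$f_i\le\exp\big(-S_i-p_{i+1}(\rho-g_i)\big),\qquad f_i\le e^{-S_i}.\tag{3.9}$$

For $i=0$ this holds because $p_1\le Nb$ and, by (2.2), $f_0\le\min(1,Ne^{-|x|^2/N})$. If (3.9) holds for $i-1$, then Lemma 3.4 and the choice of $p_i$ give

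$$T_if_{i-1}\le\exp\big(-S_i-p_i(\rho-g_i)\big).$$

Since $f_i$ vanishes where $\rho\le g_i$, in the resulting bound for $f_i$ we may replace $p_i$ by $p_{i+1}$ or by $0$. This proves (3.9).

*Step 4. Summation.* The oscillation of $g'$ on $[t_{i-1},t_i]$ is at most $Nbt_i^{\beta-2}\theta_i$. Hence

$$E(t_i)-E(t_{i-1})-\frac{(g_i-g_{i-1})^2}{\theta_i}\le Nb^2t_i^{2\beta-4}\theta_i^3\le Nb^2.$$

Moreover, $E(t_0)\le Nb^2$ and $E(t_i)-E(t_{i-1})\le Nb^2t_i^{2\alpha/3}$. Since $i\le Nt_i^{\alpha/3}$, it follows that

$$S_{i-1}\ge\frac{E(t_i)}{4\Lambda}-Nb^2t_i^{5\alpha/6}.$$

Together with (3.7)–(3.9), this gives

$$\sum_{i=1}^k\frac{\sup f_{i-1}}{m_i}\le\sum_{i=1}^k\exp\Big(b^2\big(Nt_i^{5\alpha/6}-ct_i^{11\alpha/12}\big)\Big)\le e^{Nb^2}.$$

The last inequality uses $5/6<11/12$ and $t_i^{\alpha/3}\ge ci$. Lemma 3.2 now yields (3.6). $\square$

### 3.3. Proof of Theorem 1.2

If $\kappa=1$, then $\beta=1$. Take $L=\lambda\Delta-D_t$ and $x=bte_1$. The density of $\omega^{(x,t)}$ is proportional to $\exp\big(by_1/(2\lambda)-|y|^2/(4\lambda t)\big)$. So the ratio of the two measures is at least $ce^{b/(4\lambda)}$ for $t\ge1$, and we take $b$ large.

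Let $\kappa>1$. We use a matrix $\operatorname{diag}(a(x_1,t),\lambda,\dots,\lambda)$ and poles on the first axis. In either form the coordinates of the diffusion are independent. With $B'$ the unit ball of $\mathbb R^{n-1}$, we have $B_1\subset(-1,1)\times B'$ and $(-\sqrt3,\sqrt3)\times B'\subset B_2$. It therefore suffices to take $n=1$ and compare

$$u(X)=\omega^X\big((-\sqrt3,\sqrt3)\big),\qquad v(X)=\omega^X\big((-1,1)\big).$$

*Step 1. The operator.* Fix $\sigma=\min(\alpha/4,(\beta_+-\beta)/2)$. For $b\ge2$ put

$$g(t)=\frac{bt^{\beta+\sigma}}{1+t^\sigma},\qquad k(t)=\frac{g(t)}{\sqrt t},\qquad\ell(t)=\frac32+g(t).$$

Then $tg'/g=\beta+\sigma/(1+t^\sigma)$, the function $k(t)t^{-\alpha/2}$ increases, and $k(2t)\le2k(t)$. Constants below are independent of $b$. By (3.5),

$$\frac{\kappa g(t)^2}t-E(t)\ge\sigma^2\int_0^t\frac{k(\tau)^2\,d\tau}{\tau(1+\tau^\sigma)}\ge\frac{c\,k(t)^2}{1+t^\sigma}.\tag{3.10}$$

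Define $\tau_0\le1$ by $k(\tau_0)=1$. Choose a smooth function $a$ with values in $[\lambda,\Lambda]$ such that

$$a=\lambda\ \text{ if } t\le\tau_0/2\text{ or }x\le\ell(t),\qquad a=\Lambda\ \text{ if }t\ge\tau_0\text{ and }x\ge\ell(t)+\sqrt t.$$

*Step 2. A lower bound on the curve.* We claim that

$$u(\ell(t),t)\ge\exp\Big(-\frac{E(t)}{4\Lambda}-N(1+k(t))\Big)\qquad(t>0).\tag{3.11}$$

By (2.3), $u(x,t)\ge c$ if $t\le2$ and $|x-3/2|\le4\sqrt t$. This covers $t\le2\tau_0$.

Let $t>2\tau_0$. Put $t'=t-t/(2k(t))>\tau_0$ and $\Gamma(\tau)=\ell(\tau)+2\sqrt\tau$. Since $|\Gamma(t')-\ell(t)|\le4\sqrt t$, Theorem 2.1 and (2.1) give

$$u(\ell(t),t)\ge e^{-Nk(t)}u(\Gamma(t'),t').$$

In the tube $\{|x-\Gamma(\tau)|<\sqrt\tau,\ \tau_0\le\tau\le t'\}$ the diffusion is a Brownian motion with generator $\Lambda D_x^2$, and $u\ge c$ on the bottom. The cross-sections are symmetric about $\Gamma$. So by the Cameron–Martin formula, the probability of crossing the tube from $(\Gamma(t'),t')$ is at least

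$$\exp\Big(-\frac1{4\Lambda}\int_{\tau_0}^{t'}\Gamma'^2\Big)$$

times the corresponding probability for $\Gamma\equiv0$. The latter is at least $c(\tau_0/t)^N$, by scaling on dyadic time intervals. Finally, $\ln(t/\tau_0)\le(2/\alpha)\ln k(t)$, and

$$\int_{\tau_0}^{t'}\Gamma'^2\le E(t)+2\int_0^t\frac{g'(\tau)}{\sqrt\tau}\,d\tau+\ln\frac t{\tau_0}\le E(t)+Nk(t).$$

This proves (3.11).

*Step 3. The last visit to the curve.* For $T=2^j$, $j\in\mathbb Z$, divide $(T/2,T]$ into $\lceil1+T^{-1}+k(T)^2\rceil$ equal intervals $I=(t_-,t_+]$. For $Z=(\ell(\tau),\tau)$ with $\tau\in I$, let $q(Z)$ be the probability that the path from $Z$ lies to the left of the curve $\ell$ at all times $\le t_-$ and ends in $(-1,1)$.

Put $p=(\ell(\tau)-1)/(2\lambda\tau)$, so that $p^2|I|\le N$. To the left of the curve $a=\lambda$. Hence, from a point $(z,t_-)$, the event in question has probability at most $\exp(-p(z-1)+\lambda p^2t_-)$. Using (2.2) between the times $\tau$ and $t_-$, we obtain

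$$q(Z)\le N\exp\Big(-\frac{(\ell(\tau)-1)^2}{4\lambda\tau}\Big)\le N\exp\Big(-\frac1{16\lambda\tau}-\frac{\kappa g(\tau)^2}{4\Lambda\tau}\Big).\tag{3.12}$$

Now let $X=(\ell(t),t)$. A path from $X$ which ends in $(-1,1)$ visits the curve for the last time at a positive time, which belongs to some $I$. Let $Z_I$ be the first point of the path on the curve with time in $I$, if there is one. By the strong Markov property,

$$v(X)\le\sum_I\mathbf E^X[q(Z_I);\ Z_I\text{ exists}],\qquad u(X)\ge\mathbf E^X[u(Z_I);\ Z_I\text{ exists}].$$

Therefore $v(X)/u(X)\le\sum_I\sup_I(q/u)$. By (3.10)–(3.12) and Young's inequality,

$$\begin{aligned}\frac{v(X)}{u(X)}&\le N\sum_T\big(1+T^{-1}+k(T)^2\big)\exp\Big(-\frac cT-\frac{c\,k(T)^2}{1+T^\sigma}+Nk(T)\Big)\\&\le N\sum_T\exp\Big(-\frac cT-\frac{c\,b^2T^{\alpha+2\sigma}}{(1+T^\sigma)^3}+NT^\sigma\Big).\end{aligned}$$

The last series does not depend on $t$, and it converges because $\alpha-\sigma>\sigma$. Its terms decrease to $0$ as $b\to\infty$. So $u\ge N_0v$ on the whole curve when $b$ is large. Since $\ell(t)\le(b+2)t^\beta$ for $t\ge1$, the theorem is proved. $\square$

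## 4. The general case

### 4.1. Auxiliary results

The first lemma converts a lower bound for caloric measure into a Harnack chain. The function $w$ in its proof is a discrete parabolic version of Ancona's strong barrier [An].

**LEMMA 4.1.** *Let $Q$ be thick up to the scale $R_0$. Let $X\in Q$, $Y\in\partial Q$, $0<r\le R=\sqrt{t-s}<R_0$, and $q=\omega^X(\triangle_{r/2}(Y))>0$. Then a Harnack chain of length at most $N\ln\frac{2R}{qr}$ leads from $X$ to a point of $C_r(Y)$, where $N=N(n,\lambda,\Lambda,A)$.*

*Proof.* Replace $Q$ by its part above the time $s-R^2$. This does not change $q$. At all points with time at most $t$ we now have $d\le2R$, and (2.4) holds with a larger $A$. Indeed, at each such point either the original hypothesis applies, or $\zeta\le2d^2$.

When the path leaves $C_h(Z)$ alive, with $h\ge d(Z)$, it is at a point where $d\le2h$. With probability at least $1/A$ it then dies before leaving $C_{(2A+1)h}(Z)$. By iteration, for some $\mu>0$,

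$$\mathbf P^Z\big(\text{the path leaves }C_h(Z)\text{ alive}\big)\le N\min(1,d(Z)/h)^{2\mu}.\tag{4.1}$$

Let $Z_0$ be the starting point, $d_j=d(Z_j)$, and $Z_{j+1}$ the next exit point from $C_{d_j/8}(Z_j)$. Put $w(Z)=\mathbf E^Z\sum_{j\ge0}d_j^\mu$.

By (2.2), the $j$th move has conditional expected duration at least $cd_j^2$, and $d$ is comparable to $d_j$ during it. By (2.4), each visit to $\{h\le d<2h\}$ is followed by death within time $4A^2h^2$ with probability at least $1/A$. So the expected time spent alive in this set is at most $Nh^2$ times the probability of reaching it. Summing over dyadic $h$ and using (4.1), we get

$$d(Z)^\mu\le w(Z)\le N\,\mathbf E^Z\!\int_0^\zeta d(\Xi_\tau)^{\mu-2}d\tau\le N\sum_hh^\mu\min(1,d(Z)/h)^{2\mu}\le Nd(Z)^\mu.$$

Hence $\mathbf E^Zw(Z_1)=w(Z)-d(Z)^\mu\le(1-c)w(Z)$, and $\mathbf E^Xd_k^\mu\le Ne^{-ck}R^\mu$.

If the path dies in $\triangle_{r/2}(Y)$ but $Z_k\notin C_r(Y)$, then it leaves $C_{r/4}(Z_k)$ alive. By (4.1), this has probability at most $Ne^{-ck}(R/r)^\mu$. Thus for some $k\le N\ln\frac{2R}{qr}$,

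$$\mathbf P^X\big(Z_k\in C_r(Y)\big)\ge q/2.$$

Let $\theta_j\le d_j^2/64$ be the duration of the $j$th move. By (2.1), the segment from $Z_j$ to $Z_{j+1}$ gives a chain of length $n_j\le Nd_j^2/\theta_j$. By (2.2), the conditional probability that $n_j>z$ is at most $Ne^{-cz}$. Therefore $\mathbf E^X\exp\big(c\sum_{j<k}n_j\big)\le N^k$, with a smaller $c$. By Chebyshev's inequality, $\sum_{j<k}n_j\le N(k+\ln(2/q))$ with probability greater than $1-q/2$. Some path has both properties, and it supplies the required chain. $\square$

The next lemma is the classical comparison of hitting probabilities with capacity. We include the proof for time-dependent coefficients.

**LEMMA 4.2.** *Let $L$ have the form* (D), *let $F\subset\overline B_h(y)$ be compact, and let $|x-y|\le h$. Then for every $t$, the probability*

$$\mathbf P^{(x,t)}\big(\xi_\tau\in F\text{ for some }\tau\in[15h^2,17h^2]\big)$$

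*is comparable to $h^{2-n}\operatorname{cap}(F,B_{2h}(y))$, with constants depending only on $n,\lambda,\Lambda$.*

*Proof.* Let $h=1$. By [Ar], the transition density over time $\tau$ lies between $c\tau^{-n/2}e^{-N|z-z'|^2/\tau}$ and $N\tau^{-n/2}e^{-c|z-z'|^2/\tau}$. So for $z,z'\in B_{3/2}(y)$ and $1\le\theta\le3$, its integral over $0<\tau<\theta$ is comparable to the Green function $G(z,z')$ of the Laplacian in $B_2(y)$.

Mollify the equilibrium measure of the closed $\varepsilon$-neighborhood of $F$. This gives $f\ge0$, supported within distance $2\varepsilon$ of $F$, with $Gf\le N$ everywhere and $Gf\ge c$ on $F$. As $\varepsilon\to0$, $\int f\to\operatorname{cap}(F,B_2(y))$.

For $\theta=17,18$, the mean of $J_\theta=\int_{15}^\theta f(\xi_\tau)\,d\tau$ is comparable to $\int f$. By the strong Markov property, $\mathbf EJ_{18}$ is at least $c$ times the hitting probability. By the Markov property, $\mathbf EJ_{17}^2\le N\mathbf EJ_{17}$, so $\mathbf P(J_{17}>0)\ge c\int f$. Letting $\varepsilon\to0$ gives both bounds. $\square$

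### 4.2. Proof of Theorem 1.3

(i) $\Rightarrow$ (ii). Apply (i) with the radius $\min(r,d(X),R)/(A+1)$. At the endpoint $Z$ of the chain, thickness gives $\omega^Z(\triangle_r)\ge1/A$. By Theorem 2.1, for every $K$-pair and every $r>0$,

$$\omega^X(\triangle_r)\ge c\,e^{-NM_K}\Big(\frac{\min(r,d(X),R)}R\Big)^\gamma,\tag{4.2}$$

where $c,N,\gamma$ do not depend on $K$. This proves (ii) when $r\le d(X)$ and $r'>R/2$.

Each point of $Q\cap\overline{C_{R/2}(X)}$ with time at most $t$ forms a $2K$-pair with $Y$. So (4.2) and Lemma 3.1 give

$$\omega^X(\triangle_r)\ge c_K(r/R)^\gamma\,\mathbf P^X(\zeta>R^2/4)\qquad(r\le R).\tag{4.3}$$

Now let $r\le r'\le R/2$ and $Y=0$. Put $h_i=2^{i-k}R$, where $k\ge1$ is chosen so that $r'\le h_0<2r'$. Apply Lemma 3.2 with

$$u(Z)=\omega^Z(\triangle_{r'}),\qquad v(Z)=\omega^Z(\triangle_r),\qquad t_i=h_i^2,\qquad G_i=\{|x|\le Kh_i\}.$$

By (4.3) we may take $m_i=c_K(r/h_i)^\gamma$. By (2.2), there is $N_4=N_4(n,\lambda,\Lambda)$ such that $f_0\le N_4e^{-|x|/h_0}$ and

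$$T_i\big(e^{-|\cdot|/h_{i-1}}\big)(x)\le N_4e^{-2|x|/h_i}\le N_4e^{-K}e^{-|x|/h_i}\qquad(x\notin G_i).$$

It suffices to treat large $K$, so we assume $N_4e^{-K}\le2^{-\gamma-1}$. Then $\sup f_i\le N_42^{-(\gamma+1)i}$, and the sum in Lemma 3.2 is at most $N_K(r'/r)^\gamma$. This proves (ii).

(ii) $\Rightarrow$ (i). Take a $K$-pair. By (2.3), with probability at least $c_K$ the process $\xi$ stays within $R/2$ of $[x,y]$ for the time $R^2$ and arrives in $B_{R/2}(y)$. The path has then either died in $C_{(K+2)R}(Y)$, or reached a point of $Q\cap C_{R/2}(Y)$, where thickness applies. Hence $\omega^X(\triangle_{r'})\ge c_K$ for $r'=(A+K+2)R$.

For $r\le\min(d(X),R)$, (ii) now gives $\omega^X(\triangle_{r/2})\ge c_K(r/R)^\gamma$. Lemma 4.1 yields (i), with $M=N(\gamma+1)$.

Finally, suppose that $M_K=MK^2$, and normalize $Y=0$, $r=1$. Then (4.2), with $K=\max(1,|x|/\sqrt t)$, implies (3.2) with $\rho(x)=|x|$ and some $\lambda'\in(0,\lambda]$ in place of $\lambda$. The estimate (3.4) holds with $\rho(x)=|x|$ and $r_0=\infty$, since it holds in the whole space and killing decreases its left side. Section 3.2 uses only these two estimates, (2.2), and Lemmas 3.1 and 3.2. It therefore gives (1.4), with the exponent $\beta'>1/2$ corresponding to the ratio $\Lambda/\lambda'$. $\square$

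### 4.3. Proof of Theorem 1.4

Here $d(x,t)=\min(\delta(x),\sqrt t)$. For $x\in\Omega$ write $\delta=\delta(x)$, and let $x^*$ be a nearest point of $\partial\Omega$. Consider the property

$$\mathbf P^{(x,t)}\big(\xi_\tau\in\overline B_\delta(x^*)\setminus\Omega\text{ for some }\tau\in[15\delta^2,17\delta^2]\big)\ge c.\tag{4.4}$$

If (4.4) holds for all $x\in\Omega$ and all $t$, then $Q$ is thick, because it gives $\mathbf P^X(\zeta\le17d(X)^2)\ge c$.

*Step 1. In case* (D), *thickness is equivalent to the capacity density condition.* That condition implies (4.4) by Lemma 4.2.

Conversely, let $Q$ be thick, $y\in\partial\Omega$, $h>0$ and $t>20h^2$. By (2.3), the process $\xi$ started at $(y,t)$ is in $B_{h/(A+1)}(y)$ at $\tau=15h^2$ with probability at least $c$. If it is then in $\Omega$, with probability at least $1/A$ it hits $\partial\Omega\cap B_h(y)$ within the further time $h^2$. Lemma 4.2 gives the capacity bound.

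It remains to show, in both cases, that doubling is equivalent to thickness together with uniformity.

*Step 2. Sufficiency.* Fix $K_0\ge1$ and put $R_0=2K_0\operatorname{diam}\Omega$. We verify condition (i) of Theorem 1.3, with constants depending on $K_0$. Take a $K$-pair, $r\le\min(d(X),R)$, and a point $y'\in\Omega$ with $|y'-y|<r/2$.

Each $z\in\Omega$ is joined by a uniform curve to a point at distance at least $R/(5K_0)$. Its initial arc of length $R/(10K_0)$ gives a curve $\Gamma_z:[0,R]\to\Omega$ with $\Gamma_z(0)=z$, $|\Gamma_z'|\le1$ and $\delta(\Gamma_z(\sigma))\ge c\sigma$. We follow three curves in succession:

- the nontangential arc $(\Gamma_x(\sigma),t-\sigma^2)$, $0\le\sigma\le R/2$, whose part $\sigma\le r/2$ is a single step;
- a uniform curve from $\Gamma_x(R/2)$ to $\Gamma_{y'}(R/2)$, traversed with constant speed between the times $t-R^2/4$ and $s+R^2/4$;
- the nontangential arc $(\Gamma_{y'}(\sigma),s+\sigma^2)$, with $\sigma$ decreasing from $R/2$ to $r/2$.

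The middle curve has length at most $NKR$, and $d\ge cR$ on it. By (2.1) we obtain a chain of length at most $NK^2+N\ln(R/r)$ ending in $C_r(Y)$. Theorem 1.3 gives the doubling property.

*Step 3. Doubling implies thickness.* Take $r=\delta$, $Y=(x^*,2\delta^2)$ and $X=(x,18\delta^2)$. The set $\triangle_{2r}(Y)$ contains $B_\delta(x)\times\{0\}$, so $\omega^X(\triangle_{2r})\ge c$ by (2.3). By doubling, $\omega^X(\triangle_r)\ge c$. But

$$\triangle_r(Y)=(\partial\Omega\cap B_\delta(x^*))\times(\delta^2,3\delta^2).$$

This gives (4.4) for $t=18\delta^2$. It extends to all $t$ by Lemma 4.2 in case (a), and by translation invariance in case (b).

*Step 4. Doubling implies uniformity.* Let $x,y\in\Omega$. Put

$$R=8(A+1)(\delta+|x-y|),\qquad X=(x,R^2),\qquad h_0=6(A+1)\delta.$$

For $h_0\le h\le R$ put $Y_h=(x^*,R^2-h^2)$ and $\phi(h)=\omega^X(\triangle_{h/4}(Y_h))$.

By (2.3), with probability at least $c$ the process $\xi$ stays in $B_{\delta/2}(x)$ for the time $h_0^2$. Thickness then gives $\phi(h_0)\ge c$. If $h\le h'\le\min(1.01h,R)$, then $\triangle_{h/4}(Y_h)\subset\triangle_{h'/2}(Y_{h'})$, so $\phi(h)\le N\phi(h')$ by doubling. Hence $\phi(R)\ge c(\delta/R)^\gamma$.

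Now take $Y=(y,0)$ and $r=\frac12\min(\delta(x),\delta(y))$. Since $\triangle_{R/4}(Y_R)\subset\triangle_{R/2}(Y)$, repeated doubling at $Y$ gives

$$\omega^X(\triangle_{r/2}(Y))\ge c(r/R)^\gamma,$$

with a larger $\gamma$. By Lemma 4.1, a chain $(x_j,t_j)$ of length at most $N\ln(R/r)$ leads from $X$ to $C_r(Y)$. It satisfies $|x_{j+1}-x_j|\le\delta(x_j)/2$, and its last spatial point is within $\delta(y)/2$ of $y$. Thus each side of the polygon through the points $x_j$ and $y$ contributes at most $1$ to $\int|dz|/\delta(z)$. Since

$$\frac Rr\le N\Big(1+\frac{|x-y|}{\min(\delta(x),\delta(y))}\Big),$$

Theorem 2.2 shows that $\Omega$ is uniform. $\square$
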